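\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Anisotropic quasi-analyticity]{Bernstein's problem and the theorems of Ingham and Chernoff for anisotropic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider functions on $\R^d$, or on a Riemannian symmetric space of noncompact type and rank $d\geq2$, whose Fourier transform is $O(e^{-|\xi|\theta(\xi)})$, where $\theta$ decreases along rays but need not be radial. Divergence of Ingham's integral on every line does not make this class quasi-analytic. We show that lines must be replaced by martingales. Under growth restrictions on $\theta$, vanishing on an open set forces vanishing everywhere if and only if the integral diverges along every nonzero $L^1$-bounded martingale. The same holds for a zero of infinite order if and only if it diverges along every nonzero martingale. For these weights, the second criterion also solves Bernstein's approximation problem and decides determinacy in the multidimensional moment problem.
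\end{abstract}

\subjclass[2020]{Primary 43A85, 26E10; Secondary 41A10, 44A60, 32U05}
\keywords{Quasi-analyticity, Ingham's theorem, Bernstein's problem, moment problem, symmetric space}
\maketitle

\section{Introduction}

A function on the line whose Fourier transform decays fast enough is determined by its restriction to any interval. Ingham \cite{I} showed that for the decay $e^{-|\xi|\theta(|\xi|)}$, with $\theta$ decreasing, this happens exactly when $\int^\infty\theta(r)\,dr/r$ diverges. For regular weights the same integral decides whether the function is determined by its Taylor series at a point. It also decides Bernstein's problem on weighted polynomial approximation and, through the conditions of Carleman and Krein, determinacy in the moment problem \cite{Ko,Sc}. We ask what takes the place of this integral in several variables, when the rate of decay depends on the direction.

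Let $X$ be $\R^d$ or a symmetric space $G/K$ of noncompact type and rank $d$, with the notation of Section 2. For radial decay the answer is the following theorem. For $G/K$ it is due to Bhowmik, Pusti and Ray, who derived it from a version of Chernoff's theorem \cite{Ch} on iterates of the Laplacian.

\begin{thm}[\cite{BPR}, Sections 1 and 4]\label{radial}
Let $\theta:[0,\infty)\to[0,\infty)$ decrease to zero.
\begin{enumerate}
\item[(a)] Suppose $\int_1^\infty\theta(r)\,dr/r=\infty$. An integrable function with $|\widetilde f(\la,k)|\leq Ce^{-|\la|\theta(|\la|)}$ which vanishes on a nonempty open set is zero.
\item[(b)] If the integral converges, every ball about the origin supports a nonzero smooth $K$-invariant function with this decay.
\end{enumerate}
\end{thm}

Later work has treated vanishing at a point, other spaces and quantitative estimates \cite{BPR2,BP,GT,JM}, again with decay measured by one spectral parameter. The theorems of Nussbaum \cite{Nu}, Petersen \cite{Pe} and de Jeu \cite{dJ,dJ2} allow different rates in $d$ fixed coordinates and impose a one-dimensional condition in each. These conditions are far from necessary (Example \ref{marg}). The different problem of constructing compactly supported functions with prescribed decay is studied in \cite{Be,Co,Va,We}.

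From now on $d\geq2$. An \emph{Ingham weight} is an even Lipschitz function $w(\xi)=|\xi|\theta(\xi)\geq0$ on $\R^d$ such that $\theta(r\omega)$ is nonincreasing in $r\geq1$ for every unit vector $\omega$. For $j\geq1$ put
\[
R_j=\exp(2^j),\qquad \Theta_j(y)=2^j|y|\,\theta\big(R_jy/|y|\big),\qquad\Theta_j(0)=0 .
\]
By Cauchy's condensation test, $\int^\infty\theta(r\omega)\,dr/r$ converges if and only if $\sum_j\Theta_j(\omega)$ does. We now let the direction change from one term to the next. For an $\R^d$-valued martingale $Y=(Y_j)_{j\geq1}$, define \emph{Ingham's integral along $Y$} by
\[
I(Y)=\sum_{j\geq1}\E\,\Theta_j(Y_j).
\]
Call $Y$ nonzero if some $Y_j$ is not almost surely zero, and consider two conditions.
\begin{enumerate}
\item[(M)] $I(Y)=\infty$ for every nonzero martingale $Y$.
\item[(M$_b$)] $I(Y)=\infty$ for every nonzero martingale $Y$ with $\sup_j\E|Y_j|<\infty$.
\end{enumerate}
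For radial weights both are Ingham's condition, because $\E|Y_j|$ is nondecreasing. Lemma \ref{norms} restates them without probability, in terms of iterated convex envelopes.

We shall refer to the following bounds, for large $r$ and all unit vectors $\omega,\omega'$:
\begin{align}
\theta(r\omega)&\geq c(\log r)^{-\alpha}\quad\text{for some }\alpha>0,\label{low}\\
\theta(r\omega')&\leq C\frac{\log r}{\log\log r}\,\theta(r\omega),\label{ecc}\\
\theta(r\omega)&\leq C(\log\log r)^{-3}.\label{small}
\end{align}
The critical size of $\theta$ is about $1/\log r$. All three bounds hold, for instance, when $(\log r)^{-1.4}\leq\theta(r\omega)\leq(\log r)^{-0.6}$.

Let $C_w$ be the space of continuous $F$ on $\R^d$ with $Fe^{-w}\to0$ at infinity, normed by $\|F\|_w=\sup|F|e^{-w}$. A positive measure is \emph{determinate} if no other positive measure has the same moments. Our first result concerns Bernstein's problem.

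\begin{thm}\label{bern}
Let $w$ be an Ingham weight satisfying \eqref{low}.
\begin{enumerate}
\item[(a)] If {\rm(M)} holds, the polynomials are dense in $C_w$. Every positive measure $\mu$ with $\int e^{\epsilon w}d\mu<\infty$ for some $\epsilon>0$ is determinate, and the polynomials are dense in $L^p(\mu)$ for $1\leq p<\infty$.
\item[(b)] If {\rm(M)} fails and \eqref{ecc} holds, the polynomials are not dense in $C_w$. No measure $\mu\geq ce^{-w}d\xi$ with finite moments is determinate.
\end{enumerate}
\end{thm}

In the next two theorems $w$ is a Weyl group invariant Ingham weight on $\mathfrak a^*\cong\R^d$, and we consider $f\in L^2(X)$ with
\begin{equation}\label{decay}
\|\widetilde f(\la,\cdot)\|_{L^2(K)}\leq Ce^{-w(\la)}\quad\text{for almost every }\la .
\end{equation}
On $\R^d$ this means $|\widehat f|\leq Ce^{-w}$, and no invariance is required. The first theorem has the vanishing hypothesis of Chernoff, the second that of Ingham.

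\begin{thm}\label{chern}
Assume \eqref{low}, so that \eqref{decay} makes $f$ smooth.
\begin{enumerate}
\item[(a)] If {\rm(M)} holds, a function satisfying \eqref{decay} which vanishes to infinite order at one point is zero.
\item[(b)] If {\rm(M)} fails and \eqref{ecc} holds, some nonzero $K$-invariant function satisfying \eqref{decay} vanishes to infinite order at the origin.
\end{enumerate}
\end{thm}

\begin{thm}\label{ing}
\leavevmode
\begin{enumerate}
\item[(a)] If {\rm(M$_b$)} holds, a function satisfying \eqref{decay} which vanishes on a nonempty open set is zero.
\item[(b)] Suppose that {\rm(M$_b$)} fails and that \eqref{ecc} or \eqref{small} holds. Then for every ball, some nonzero $K$-invariant function satisfying \eqref{decay} vanishes on that ball.
\end{enumerate}
\end{thm}

Condition (M) implies (M$_b$), which implies divergence on every line. Neither implication can be reversed (Examples \ref{lines} and \ref{sep}). Thus the two kinds of quasi-analyticity, which agree for radial weights satisfying \eqref{low}, differ in higher rank. For the weights of Beurling algebras, on the other hand, lines suffice. This gives a uniqueness counterpart of Domar's regularity criterion \cite{Do}.

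\begin{cor}\label{sub}
If the Ingham weight $w$ is subadditive, then {\rm(M)} and {\rm(M$_b$)} are both equivalent to $\int^\infty\theta(r\omega)\,dr/r=\infty$ for every $\omega$. In this case the parts {\rm(b)} above hold without \eqref{ecc} or \eqref{small}.
\end{cor}

The parts (a) rest on a plurisubharmonic function which passes slowly through a chain of norms. To build it we use the extension operator that Cohen \cite{Co} introduced for the Beurling--Malliavin problem. As he did, following Bourgain, we then obtain entire functions from H\"ormander's $\bar\partial$ theorem. For the parts (b) we complexify a martingale by conjugate functions, as in the theory of Hardy martingales \cite{Ga}. This bounds evaluation at a nonreal point, which is the classical obstruction to density of M.~Riesz and Mergelyan \cite{Ko}.

Section 2 collects the facts we need about $X$. Section 3 contains the main argument and the proof of Theorem \ref{bern}. Theorems \ref{chern} and \ref{ing} are proved in Sections 4 and 5, each followed by examples.

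\section{Fourier analysis on symmetric spaces}

The facts in this section can be found in \cite[Chapters II and IV]{H1} and \cite[Chapter III]{H2}. Let $G$ be a connected noncompact semisimple Lie group with finite centre, $G=KAN$ an Iwasawa decomposition, and $H:G\to\mathfrak a$ the corresponding projection. Write $o=eK$, and let $W$, $\mathfrak a_+^*$, $\rho$ and $\mathbf c$ be the Weyl group, the positive chamber, the half sum of positive roots and Harish-Chandra's function. We identify $\mathfrak a^*$ isometrically with $\R^d$. The Fourier transform
\[
\widetilde f(\la,k)=\int_Gf(g)e^{(i\la-\rho)H(g^{-1}k)}dg
\]
extends to a unitary map of $L^2(X)$ onto $L^2(\mathfrak a_+^*\times K/M,|\mathbf c(\la)|^{-2}d\la\,dk)$, where $M$ is the centralizer of $A$ in $K$. Let $\varpi(\la)$ be the product of $\langle\beta,\la\rangle$ over the indivisible positive roots $\beta$. Both $|\mathbf c|^{-2}$ and $\varpi^2|\mathbf c|^2$ are $W$-invariant and polynomially bounded on $\mathfrak a^*$.

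If $\|\widetilde f(\la,\cdot)\|_{L^2(K)}$ decreases rapidly, then
\begin{equation}\label{inv}
f=\int_{\mathfrak a_+^*}f_\la\,|\mathbf c(\la)|^{-2}d\la,\qquad f_\la(g)=\int_K\widetilde f(\la,k)e^{-(i\la+\rho)H(g^{-1}k)}dk .
\end{equation}
Each derivative of $f_\la$ is locally bounded by a polynomial in $\la$ times $\|\widetilde f(\la,\cdot)\|_{L^2(K)}$, so \eqref{inv} may be differentiated under the integral. For every $W$-invariant polynomial $p$ there is an invariant differential operator $D_p$ with $D_pf_\la=p(\la)f_\la$. In particular $f_\la$ is an eigenfunction of the Laplacian, and hence is real analytic.

The spherical function $\phi_\la(g)=\int_Ke^{-(i\la+\rho)H(g^{-1}k)}dk$ is entire in $\la$, and
\begin{equation}\label{sph}
|\phi_\la(x)|\leq e^{\dist(o,x)\,|\operatorname{Im}\la|}.
\end{equation}
Its derivatives at $x=o$ are polynomials in $\la$. For $K$-invariant $\psi\in C_c^\infty(X)$ the transform is a function $\widehat\psi(\la)$ of $\la$ alone, and $f*\psi$ has transform $\widehat\psi\widetilde f$. By the Paley--Wiener theorem, the transforms of such $\psi$ supported in the closed ball of radius $\sigma$ about $o$ are exactly the $W$-invariant entire functions which are $O((1+|\la|)^{-m}e^{\sigma|\operatorname{Im}\la|})$ for every $m$.

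All of this holds on $X=\R^d$ with $K$ and $W$ trivial, $\mathfrak a_+^*=\R^d$, $\mathbf c$ and $\varpi$ constant, and $\phi_\la(x)=e^{i\la\cdot x}$.

\section{Bernstein's problem in several variables}

In this section $w$ is an Ingham weight satisfying \eqref{low}. Then
\begin{equation}\label{theta}
\Theta_j(y)\geq c2^{-\alpha j}|y|,\qquad|\Theta_j(y)-\Theta_j(y')|\leq C_02^j|y-y'| .
\end{equation}
Write $z=x+iy\in\C^d$. For $\sigma\geq0$ let $\cE_\sigma$ consist of the entire functions with $|F(z)|\leq C(1+|z|)^me^{\sigma|y|}$ for some $C$ and $m$. Thus $\cE_\sigma\subset C_w$, and $\cE_0$ is the space of polynomials. A martingale is \emph{$\sigma$-admissible} if it is nonzero, $I(Y)<\infty$, and $\sup_j\sigma\E|Y_j|<\infty$.

\begin{thm}\label{main}
Let $\sigma\geq0$.
\begin{enumerate}
\item[(a)] If no martingale is $\sigma$-admissible, then $\cE_\sigma$ is dense in $C_w$.
\item[(b)] Suppose that some martingale is $\sigma$-admissible. Assume either \eqref{ecc}, or $\sigma>0$ and \eqref{small}. Then there is a real continuous $g\neq0$ such that $|g(\xi)|\leq C_m(1+|\xi|)^{-m}e^{-w(\xi)}$ for every $m$, and $\int Fg=0$ for every $F\in\cE_\sigma$.
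\end{enumerate}
\end{thm}

All the hypotheses are unchanged when $w$ is multiplied by a positive constant. We begin with the convex form of the martingale conditions. For $1\leq j\leq J$ define, by backward induction,
\[
N_{J,J}(y)=\sigma|y|,\qquad N_{j,J}=\text{the largest seminorm below }\Theta_j+N_{j+1,J}.
\]
These are support functions of convex bodies. One starts with a ball of radius $\sigma$ and, at step $j$, moves the supporting hyperplane with normal $\omega$ outward by $\Theta_j(\omega)$.

\begin{lem}\label{norms}
No martingale is $\sigma$-admissible if and only if
\begin{equation}\label{blow}
\lim_{J\to\infty}\ \min_{|y|=1}N_{n,J}(y)=\infty\quad\text{for every }n .
\end{equation}
If \eqref{blow} fails, there is a $\sigma$-admissible martingale with $Y_0:=\E Y_1\neq0$, adapted to a sequence of independent variables uniformly distributed on $\{0,\dots,d\}$.
\end{lem}

\begin{proof}
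Jensen's inequality and induction give $\E N_{n,J}(Y_n)\leq I(Y)+\sigma\E|Y_J|$ for every martingale. Hence \eqref{blow} excludes admissible martingales.

As $J\to\infty$, $N_{j,J}$ increases to a limit $N_j$, with $\sigma|y|\leq N_j\leq\Theta_j+N_{j+1}$. Suppose that \eqref{blow} fails. By Dini's theorem $N_n(Y_0)<\infty$ for some $n$ and some vector $Y_0\neq0$, and then $N_1(Y_0)<\infty$.

Let $N_j(y)<\infty$. By Carath\'eodory's theorem, for each $J>j$ we can write $y=y_0+\dots+y_d$ with $\sum_i(\Theta_j+N_{j+1,J})(y_i)=N_{j,J}(y)$. By \eqref{theta} the $y_i$ stay bounded as $J\to\infty$. Passing to a subsequence and using monotonicity in $J$, we obtain a decomposition with
\[
\sum_{i=0}^d(\Theta_j+N_{j+1})(y_i)\leq N_j(y).
\]
Split $Y_0$ in this way with $j=1$, then split each part with $j=2$, and so on. This produces vectors $y_{i_1\dots i_j}$. With independent uniform indices, $Y_j=(d+1)^jy_{i_1\dots i_j}$ is a martingale, and $\sum_{l\leq j}\E\Theta_l(Y_l)+\sigma\E|Y_j|\leq N_1(Y_0)$ for every $j$.
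\end{proof}

For real $\Phi\in C_c^\infty(\R^d)$, Cohen's extension \cite{Co} is
\[
\cP\Phi(x+iy)=\frac1\pi\int_\R\frac{\Phi(x+ty)}{1+t^2}\,dt .
\]
The next lemma is a form of his criterion. We write $D^2$ for the real Hessian.

\begin{lem}\label{cohen}
Let $h$ be a norm, smooth away from $0$. Suppose that the matrix
\begin{equation}\label{levi}
D^2h(y)+\frac1\pi\int_\R D^2\Phi(x+ty)\,dt
\end{equation}
is positive semidefinite for all $x$ and all $y\neq0$. Then $\cP\Phi(z)+h(y)$ is plurisubharmonic on $\C^d$.
\end{lem}

\begin{proof}
Under the integral, $\partial_{z_k}$ acts as $\frac12(1-it)\partial_k$ and $\partial_{\bar z_l}$ as $\frac12(1+it)\partial_l$. So \eqref{levi} is four times the complex Hessian where $y\neq0$. The function is continuous on $\C^d$. It is therefore subharmonic on each complex line which meets $\R^d$ in at most one point. Since $d\geq2$, such lines are dense among all complex lines.
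\end{proof}

\begin{prop}\label{psh}
Assume \eqref{blow} and let $A>0$. For every large $n$, with $R=R_{n-1}$, there is a continuous plurisubharmonic function $u$ on $\C^d$ such that
\begin{enumerate}
\item[(i)] $u(z)\geq A|y|$ for $|z|\leq R$;
\item[(ii)] $u(z)\leq w(x)+1$ for $|y|\leq(R+|x|)^{-1}$;
\item[(iii)] $u(z)\leq\sigma|y|+C'\log(2+|z|)$ everywhere, for some $C'$ depending on $u$.
\end{enumerate}
\end{prop}

\begin{proof}
The constants $c,C,C_1$ below depend only on $w$ and $d$. We fix a large number $B$, to be specified in Step 4, and take $n$ large in terms of $B$, $\sigma$ and $w$.

\smallskip\noindent{\bf Step 1: A chain of smooth norms.}
Choose $J>n$ with $N_{n,J}\geq B|y|$. Put $s=\max(\sigma,2^{-(\alpha+1)J})$, so that $s=\sigma$ if $\sigma>0$. Recompute the $N_{j,J}$ starting from $s|y|$, which can only increase them, and set
\[
Q_j(y)=\inf_v\big\{N_{j,J}(y-v)+C_02^j|v|\big\},\qquad n\leq j\leq J.
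\]
By \eqref{theta} these are norms with
\[
Q_j\leq Q_{j+1}+\Theta_j,\quad2^{-Cj}|y|\leq Q_j\leq2^{Cj}|y|,\quad Q_n\geq B|y|,\quad Q_J=s|y|.
\]

Between $Q_j$ and $Q_{j+1}$ insert the norms $(1-t)Q_j+tQ_{j+1}$, where $t\in[0,1]$ runs in increasing order through the multiples of $1/j$ and the numbers $2^{-l}$, $1-2^{-l}$ with $1\leq l\leq Cj$. This divides stage $j$ into $m_j\leq Cj$ steps, and consecutive norms differ by a factor at most $2$. List all the norms as $g_0=Q_n,\dots,g_q=Q_J$. Let $j=j(i)$ be the stage of the step from $g_i$ to $g_{i+1}$, and put $j(q)=J$. Then $g_i-g_{i+1}\leq\Theta_j/j$.

By John's theorem there is a Euclidean norm $|\cdot|_i$ with $|y|_i\leq g_i(y)\leq\sqrt d\,|y|_i$. Let $\delta_i=j(i)^{-3}$. Average $g_i$ over the rotations of $|\cdot|_i$, against a smooth approximate identity of width $\delta_i$, and add $\delta_i|y|_i$. The resulting norm $\tilde g_i$ lies between $e^{-C\delta_i}g_i$ and $e^{C\delta_i}g_i$. With this $C$ define
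\[
h_i=e^{-\gamma_i}\tilde g_i,\qquad\gamma_q=C\delta_q,\qquad\gamma_i=\gamma_{i+1}+C\delta_i+C\delta_{i+1}.
\]
Put $a_i=\exp(-\gamma_{i+1}-C\delta_{i+1})\leq1$. Then $h_i\leq a_ig_i$ and $h_{i+1}\geq a_ig_{i+1}$. Since also $\sum\delta_i\leq C/n$, we get
\begin{equation}\label{chain}
\psi_i:=h_i-h_{i+1}\leq\Theta_j/j,\qquad h_0\geq\tfrac12B|y|,\qquad h_q\leq s|y| .
\end{equation}
In the metric $|\cdot|_i$, on its unit sphere, both $h=h_i$ and $h=h_{i+1}$ satisfy
\begin{equation}\label{smooth}
|h|+|Dh|\leq C,\qquad|D^2h|+|D^3h|\leq Cj^6,\qquad D^2h(y)\geq cj^{-3}\ \text{ on }y^\perp .
\end{equation}

\smallskip\noindent{\bf Step 2: One annulus for each step.}
Divide each interval $[2^{j-1},2^j]$, $n\leq j<J$, into $m_j$ equal parts, and call the division points $\tau_0<\dots<\tau_q$. Thus $e^{\tau_0}=R$ and $e^{\tau_q}=R_{J-1}$. Put $T_i=(\tau_{i+1}-\tau_i)/5\geq c2^j/j$. Fix $0\leq\chi\in C_c^\infty(0,1)$ with integral $1$, and define
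\[
\Phi_i(x)=\frac{\pi}{2T_i}\,\psi_i(x)\,\chi\Big(\frac{\log|x|_i-\tau_i-2T_i}{T_i}\Big),\qquad U(z)=h_q(y)+\sum_{i<q}\cP\Phi_i(z).
\]
Since $\big|\log|x|_i-\log|x|\big|\leq Cj\leq T_i$, the function $\Phi_i$ is supported where $\tau_i+T_i\leq\log|x|\leq\tau_{i+1}-T_i$. The supports are therefore disjoint. On the $i$th support $|x|\leq R_j$, so $2^{-j}\Theta_j\leq w$ there by monotonicity of $\theta$. Hence \eqref{chain} and \eqref{smooth} give, with $C_1\geq1$,
\begin{equation}\label{Phi}
\Phi_i\leq C_1w,\qquad|D^k\Phi_i(x)|\leq2^{Cj}|x|^{1-k}\quad(0\leq k\leq3).
\end{equation}

Write $M_i(x,y)=\frac1\pi\int D^2\Phi_i(x+ty)\,dt$. As $\psi_i$ is even and homogeneous,
\[
\frac1\pi\int_\R\frac{\Phi_i(ty)}{t^2}\,dt=\psi_i(y),\qquad\text{and so}\qquad M_i(0,y)=D^2\psi_i(y).
\]
We compare with these identities using \eqref{Phi} and the mean value theorem. Because $\Phi_i$ vanishes for $|x|<e^{\tau_i+T_i}$, we obtain, with $\varepsilon_i=2^{Cj}e^{-T_i}$,
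\begin{align}
|M_i(x,y)-D^2\psi_i(y)|&\leq\varepsilon_i&&\text{if }|x|\leq e^{\tau_i},\ |y|=1,\label{far1}\\
|\cP\Phi_i(z)-\psi_i(y)|&\leq\varepsilon_i|y|&&\text{if }|z|\leq e^{\tau_i}.\label{far2}
\end{align}
For large $n$, the sum $\sum_{l\geq i}\varepsilon_l$ is smaller than any prescribed power of $2^{-j(i)}$.

\smallskip\noindent{\bf Step 3: $U$ is plurisubharmonic.}
The matrices $M_i(x,y)$ and $D^2h_i(y)$ have $y$ in their kernel and are homogeneous of degree $-1$ in $y$. They do not change when $x$ moves along the line $x+\R y$.

We first estimate one $M_i$ on an arbitrary line, working in the metric $|\cdot|_i$. Write the line as $b+ty$ with $|y|_i=1$ and $b\perp y$, and put $r=|b+ty|_i$. The direction of $b+ty$ is within $C|b|_i/r$ of $\pm y$, and $D^2\psi_i$ is even. Abbreviating the cutoff in $\Phi_i$ to $\chi_i(r)$, we find on its support
\[
D^2\Phi_i(b+ty)=\frac{\pi\chi_i(r)}{2T_ir}\Big(D^2\psi_i(y)+O\Big(\frac{j^6|b|_i}r\Big)\Big)+O\Big(\frac1{T_i^2r}\Big).
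\]
We have $\int|b|_ir^{-2}dt\leq\pi$. On each half of the line $|dt|/r=dr/|t|$, and $\int_{|b|_i}^\infty(|t|^{-1}-r^{-1})\,dr\leq\log2$. Integration therefore gives
\[
M_i=\kappa D^2\psi_i(y)+O(j^6/T_i),\qquad\kappa=\frac1{T_i}\int_{|b|_i}^\infty\chi_i(r)\,\frac{dr}r\in[0,1].
\]
By \eqref{smooth},
\[
D^2h_{i+1}+M_i=\kappa D^2h_i+(1-\kappa)D^2h_{i+1}+O(j^6/T_i)\geq cj^{-3}\quad\text{on }y^\perp .
\]
Returning to the standard metric, we conclude that on every line
\begin{equation}\label{active}
D^2h_{i+1}(y)+M_i(x,y)\geq2^{-Cj}\quad\text{on }y^\perp,\qquad|y|=1.
\end{equation}

Now fix a line. If its distance from $0$ is at least $e^{\tau_q}$, all $M_l$ vanish. Otherwise let $i\geq0$ be the least index for which this distance is less than $e^{\tau_{i+1}}$. Then $M_l=0$ for $l<i$, and \eqref{far1} applies for $l>i$. The sum telescopes:
\[
D^2h_q+\sum_lM_l=D^2h_{i+1}+M_i+O\Big(\sum_{l>i}\varepsilon_l\Big).
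\]
This is nonnegative on $y^\perp$ by \eqref{active}, and so Lemma \ref{cohen} applies.

\smallskip\noindent{\bf Step 4: Bounds for $U$.}
For $|z|\leq R$, \eqref{far2} gives $U\geq h_0(y)-|y|$. With $B=2(C_1A+1)$ this is at least $C_1A|y|$.

Next let $0<|y|\leq1$. Let $i$ be the least index with $|z|\leq e^{\tau_i}$, or $i=q$ if there is none. Then $2^{j(l)}\leq C\log(R+|x|)$ for $l\leq i$. By \eqref{far2}, $h_q(y)$ and the terms with $l\geq i$ add up to at most $h_i(y)+|y|$. For $l<i$ and $j=j(l)$,
\[
|\cP\Phi_l(z)-\Phi_l(x)|\leq2^{Cj}\int_\R\frac{\min(|ty|,R_j)}{1+t^2}\,dt\leq2^{Cj}|y|\log\frac2{|y|}.
\]
Hence $U(z)\leq C_1w(x)+C(\log(R+|x|))^C|y|\log(2/|y|)$. For large $n$ it follows that $u=U/C_1$ satisfies (i) and (ii). Moreover $U\leq CR_{J-1}+s|y|$ everywhere, by \eqref{Phi} and \eqref{chain}. This gives (iii) when $\sigma>0$.

If $\sigma=0$, then $s=2^{-(\alpha+1)J}$ and $U\leq4sR_J$ on $|z|=eR_J$. Put $V(z)=5sR_J\log(|z|/R_J)$. Replace $U$ by $\max(U,V)$ for $|z|\leq eR_J$, and by $V$ outside that ball. The new function is continuous and plurisubharmonic, and has logarithmic growth. If $|y|\leq1$ and $t=|z|/R_J\geq1$, then \eqref{low} gives
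\[
w(x)\geq c2^{-\alpha J}R_J\,t(1+\log t)^{-\alpha}\geq V(z)
\]
for large $n$. So after division by $C_1$ it satisfies (i), (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Fourier transforms of functions in $C_c^\infty(\R^d)$ are dense in $C_0(\R^d)$, hence in $C_{2w}$. Let $F_0$ be one of them. There is $A$ such that $|F_0(z)|\leq C_m(1+|z|)^{-m}e^{A|y|}$ for every $m$. By Lemma \ref{norms} we may take $u$ and $R$ from Proposition \ref{psh}. Let $\chi_R$ be a smooth cutoff with $|\nabla\chi_R|\leq1$, equal to $1$ for $|z|\leq R/2$ and to $0$ for $|z|\geq R$. H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} gives a solution of $\bar\partial v=F_0\bar\partial\chi_R$ with
\[
\int_{\C^d}|v|^2e^{-2u}(1+|z|^2)^{-2}\leq\int_{\C^d}|F_0\bar\partial\chi_R|^2e^{-2u}\leq C_mR^{-2m}.
\]
The last inequality follows from (i) for every $m$, with $C_m$ independent of $n$.

The function $F=\chi_RF_0-v$ is entire. It lies in $\cE_\sigma$, by (iii) and the mean value inequality on unit balls. Apply the mean value inequality also to the entire function $F_0-F=(1-\chi_R)F_0+v$, on the ball of radius $\frac12(R+|x|)^{-1}$ about a real point $x$. By (ii),
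\[
|F_0(x)-F(x)|\leq C_mR^{-m}(R+|x|)^{d+2}e^{w(x)}.
\]
Thus $\|F_0-F\|_{2w}\to0$ as $n\to\infty$, and $\cE_\sigma$ is dense in $C_{2w}$. Replacing $w$ by $w/2$ finishes the proof.
\end{proof}

For the converse put $\theta_j^*=\max_{|\xi|=R_j}\theta(\xi)$.

\begin{prop}\label{eval}
Let $Y$ be a $\sigma$-admissible martingale of the form given in Lemma \ref{norms}, and suppose that
\begin{equation}\label{cross}
\sum_jj\,\theta_j^*\,\E|Y_j|<\infty .
\end{equation}
Then there are $y_0\in\R^d\setminus\{0\}$ and $C$ such that $|F(iy_0)|\leq C\|F\|_w$ for all $F\in\cE_\sigma$.
\end{prop}

\begin{proof}
We construct random points $Z_j$ with imaginary part $\eta_jY_j$, where $\eta_j=R_j^2$, and follow $\log|F|$ along them.

Realize the $j$th uniform variable by choosing a point of the unit circle, divided into $d+1$ equal arcs. When the earlier choices are fixed, $Y_j-Y_{j-1}$ is a step function on the circle with mean zero. Let $S_j$ be the $\R^d$-valued function for which $S_j+i(Y_j-Y_{j-1})$ is the boundary value of a map of Hardy class $H^2$ vanishing at the centre. Its real and imaginary parts have equal $L^2$ norms. On our step functions the $L^1$ and $L^2$ norms are equivalent, so $\E|S_j|\leq C\E|Y_j|$.

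Consider next the harmonic measure of the strip $0<\operatorname{Im}\zeta<\eta_{j+1}$ at $i\eta_j$. With $\beta=\pi\eta_j/\eta_{j+1}$, its densities on the lower and upper sides are
\[
\frac{\sin\beta}{2\eta_{j+1}\big(\cosh(\pi t/\eta_{j+1})\mp\cos\beta\big)} .
\]
The lower density is at most $C\eta_je^{-|t|/\eta_{j+1}}/(\eta_j^2+t^2)$. The upper side has mass $\eta_j/\eta_{j+1}$. Let $t_j$ have the normalized upper density, independently of everything else, so that $\E|t_j|\leq C\eta_{j+1}$. Define
\[
x_1=\eta_1S_1,\qquad x_{j+1}=x_j+t_jY_j+\eta_{j+1}S_{j+1},\qquad Z_j=x_j+i\eta_jY_j .
\]
Since $\E|Y_j|$ is nondecreasing, $\E|x_j|\leq C\eta_j\E|Y_j|$.

Let $F\in\cE_\sigma$ with $\|F\|_w\leq1$, and put $u=\log|F|$ and $y_0=\eta_1Y_0$. The composition of $F$ with an $H^2$ map of bounded imaginary part lies in some $H^p$, $p>0$. Also $F(x_j+\zeta Y_j)$ has polynomial growth in the strip. So $u$ satisfies the sub-mean inequality in both situations. This gives $u(iy_0)\leq\E u(Z_1)$ and, using first the strip and then the disc,
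\begin{equation}\label{rec}
\frac{\E u(Z_j)}{\eta_j}\leq\frac{\E u(Z_{j+1})}{\eta_{j+1}}+C\,\E\int_\R\frac{w(x_j+tY_j)\,e^{-|t|/\eta_{j+1}}}{\eta_j^2+t^2}\,dt .
\end{equation}

Monotonicity of $\theta$ gives, for all $\xi$,
\[
w(\xi)\leq2^{-j}\Theta_j(\xi)+CR_j\leq\theta_j^*|\xi|+CR_j .
\]
For $|t|\leq2^{\alpha j}\eta_j$ we use the second bound. That part of the integral in \eqref{rec} is at most
\[
C\big(\theta_j^*|x_j|/\eta_j+j\theta_j^*|Y_j|+1/R_j\big).
\]
For larger $|t|$ the first bound and the Lipschitz condition give
\[
w(x_j+tY_j)\leq C|x_j|+2^{-j}|t|\,\Theta_j(Y_j)+CR_j .
\]
Since $\log(\eta_{j+1}/\eta_j)=2^{j+1}$, that part is at most
\[
C\big(2^{-\alpha j}|x_j|/\eta_j+\Theta_j(Y_j)+1/R_j\big).
\]
The expectations of both parts are summable in $j$, by \eqref{cross}, \eqref{theta} and $I(Y)<\infty$.

Finally $\E|Y_j|\leq C2^{\alpha j}$ by \eqref{theta}, and therefore
\[
\frac{\E u(Z_j)}{\eta_j}\leq\sigma\E|Y_j|+C_F\frac{\log(2+\E|Z_j|)}{\eta_j}\leq\sup_l\sigma\E|Y_l|+o(1).
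\]
Summing \eqref{rec} bounds $u(iy_0)$ by a constant independent of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Take $Y$ from Lemma \ref{norms}. For large $j$, \eqref{ecc} gives $j\theta_j^*|y|\leq C\Theta_j(y)$, and \eqref{small} gives $j\theta_j^*\leq Cj^{-2}$. So \eqref{cross} holds under either hypothesis. Apply Proposition \ref{eval} to $2w$. By the Hahn--Banach theorem there is a complex measure $\nu\neq0$ with $\int e^{2w}d|\nu|<\infty$ and $F(iy_0)=\int F\,d\nu$ on $\cE_\sigma$.

The polynomial $\ell(z)=(z-iy_0)\cdot y_0$ vanishes at $iy_0$ and has no real zero. Hence $\ell\nu$ is nonzero and annihilates $\cE_\sigma$. Since $\cE_\sigma$ is translation invariant, the convolution of $\ell\nu$ with a suitable test function has the same two properties. It is continuous and $O((1+|\xi|)e^{-2w(\xi)})$, as $w$ is Lipschitz. The restriction of $\cE_\sigma$ to $\R^d$ is closed under conjugation, so the real or the imaginary part of this convolution serves as $g$.
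\end{proof}

\begin{proof}[Proof of Theorem \ref{bern}]
Use Theorem \ref{main} with $\sigma=0$. In case (a) the polynomials are dense in $C_{tw}$ for every $t>0$, and $C_{\epsilon w/p}$ embeds continuously and densely in $L^p(\mu)$. The same argument applies to $(1+|\xi|^2)\mu$. A measure $\mu$ for which the polynomials are dense in $L^2((1+|\xi|^2)\mu)$ is determinate, by a theorem of Fuglede \cite{Fu}; see also \cite[Chapter 14]{Sc}.

In case (b), $g$ defines a nonzero functional on $C_w$ which annihilates the polynomials. For small $t$, the positive measures $\mu+tg\,d\xi$ all have the same moments.
\end{proof}

\section{Chernoff's theorem for anisotropic weights}

To pass from $\R^d$ to $X$ we use the following consequence of Theorem \ref{main}.

\begin{lem}\label{transfer}
Let $w$ be a $W$-invariant Ingham weight satisfying \eqref{low}.
\begin{enumerate}
\item[(a)] Suppose that no martingale is $\sigma$-admissible, and let $f$ satisfy \eqref{decay}. If $\int_{\mathfrak a_+^*}F(\la)f_\la|\mathbf c(\la)|^{-2}d\la$ vanishes to infinite order at a fixed point $x_0$ for every $W$-invariant $F\in\cE_\sigma$, then $f=0$.
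\item[(b)] Suppose that there is a function $g$ as in Theorem \ref{main}(b). Then some nonzero $K$-invariant $f$ satisfying \eqref{decay} vanishes to infinite order at $o$, and vanishes on the closed ball of radius $\sigma$ about $o$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\partial$ be a partial derivative of any order, in coordinates at $x_0$. The function $(\partial f_\la)(x_0)|\mathbf c(\la)|^{-2}$ is integrable on $\mathfrak a_+^*$ against $e^{w/2}$, and annihilates the invariant elements of $\cE_\sigma$. By Theorem \ref{main}(a) and averaging over $W$, these are dense among the invariant elements of $C_{w/2}$. Every continuous compactly supported function on $\mathfrak a_+^*$ extends to such an element, so $(\partial f_\la)(x_0)=0$ almost everywhere. There are countably many $\partial$, and $f_\la$ is analytic. Hence $f_\la=0$ for almost every $\la$, and $f=0$.

(b) Choose a regular point $\la_0$ with $g(\la_0)\neq0$. Multiply $g$ by a polynomial equal to $1$ at $\la_0$ and to $0$ on the rest of its orbit, and sum over $W$. We may thus assume that $g$ is $W$-invariant. Put
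\[
f(x)=\int_{\mathfrak a^*}g(\la)\varpi(\la)^2\phi_\la(x)\,d\la .
\]
This is a nonzero $K$-invariant function in $L^2(X)$. Its transform is a constant multiple of $g\varpi^2|\mathbf c|^2$, so it satisfies \eqref{decay}. Its derivatives at $o$ are integrals of $g$ against polynomials, and vanish. If $\dist(o,x)\leq\sigma$, then $\la\mapsto\varpi(\la)^2\phi_\la(x)$ lies in $\cE_\sigma$ by \eqref{sph}, and so $f(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chern}]
If $f$ vanishes to infinite order at $x_0$, so does $D_pf$ for every invariant polynomial $p$. Lemma \ref{transfer}(a) with $\sigma=0$ gives (a). Theorem \ref{main}(b) and Lemma \ref{transfer}(b) give (b).
\end{proof}

Our examples are weights on $\R^2$, all built in the same way. Let $v_j$ be even functions on the unit circle with values in $[j^{-2},1]$ and Lipschitz constants $O(2^j)$. Set
\[
\theta(R_j\omega)=\min_{l\leq j}2^{-l}v_l(\omega),
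\]
interpolate linearly in $\log r$, and keep $\theta$ constant along rays for $r\leq R_1$. This gives an Ingham weight satisfying \eqref{low}, \eqref{ecc} and \eqref{small}. On the circle $j^{-2}\leq\Theta_j\leq v_j$, and $\Theta_j=v_j$ whenever $v_l=v_j$ for $j-2\log_2j\leq l\leq j$.

\begin{example}\label{marg}
\emph{The measure $e^{-w}d\xi$ can be determinate while its projection on every line is indeterminate.}

Let $i=\lfloor\sqrt j\rfloor$, let $\omega_j$ be the unit vector at angle $1/i$, and put $v_j(\omega)=\max(j^{-2},|\omega\wedge\omega_j|)$. For large $i$, at least $i$ of the corresponding indices $j$ satisfy $\Theta_j(y)\geq|y\wedge\omega_j|$. The right side is convex, and $\sum_ii\,|y\wedge\omega_{i^2}|=\infty$ for each $y\neq0$. Jensen's inequality gives (M), so the measure is determinate.

For a unit vector $e$, the density $p$ of the projection on $\R e$ satisfies $p(t)\geq c\exp(-w(\xi))$ whenever $\xi\cdot e=t$. For large $j$ we have $|e\cdot\omega_j|\geq cj^{-1/2}$. If $R_j\leq|t|\leq R_{j+1}$, take $\xi=t\omega_j/(e\cdot\omega_j)$; then $w(\xi)\leq C2^{-j}j^{-3/2}|t|$. Therefore $\int(1+t^2)^{-1}\log p(t)\,dt>-\infty$, which is Krein's condition for indeterminacy \cite[Chapter 4]{Sc}. In particular the criteria of \cite{dJ,Nu,Pe} do not apply to this measure in any linear coordinates.
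\end{example}

\section{Ingham's theorem for anisotropic weights}

\begin{proof}[Proof of Theorem \ref{ing}]
As in \cite{I,BPR}, we first add a radial weight with convergent integral. Let $w_0(\xi)=|\xi|/\log^2(e+|\xi|)$ and $w_1=w+w_0$. Then $w_1$ satisfies \eqref{low}, and inherits \eqref{ecc} or \eqref{small} from $w$. Adding $w_0$ increases $\Theta_j(y)$ by at most $2^{-j}|y|$, so (M$_b$) holds for $w_1$ exactly when it holds for $w$. Part (b) now follows from Theorem \ref{main}(b) and Lemma \ref{transfer}(b), applied to $w_1$ with $\sigma$ large.

For (a), let $f$ vanish on the ball of radius $3\sigma$ about $x_0$. Theorem \ref{radial}(b) provides a smooth $K$-invariant $\psi\neq0$, supported within distance $\sigma$ of $o$, with $|\widehat\psi|\leq Ce^{-w_0}$. Then $f*\psi$ satisfies \eqref{decay} with $w_1$. If $F\in\cE_\sigma$ is $W$-invariant, the Paley--Wiener theorem gives $F\widehat\psi=\widehat\psi_F$, with $\psi_F$ supported within distance $2\sigma$ of $o$. Hence
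\[
\int_{\mathfrak a_+^*}F(\la)(f*\psi)_\la\,|\mathbf c(\la)|^{-2}d\la=f*\psi_F
\]
vanishes near $x_0$. By Lemma \ref{transfer}(a), $f*\psi=0$. Since $\widehat\psi\neq0$ almost everywhere, $f=0$.
\end{proof}

\begin{example}\label{lines}
\emph{Divergence on every line does not imply} (M$_b$).

Let $i=\lfloor j/2\rfloor$ and $Y_j=(1,\sum_{l=1}^i\pm4^{-l})$, with independent fair signs. Let $E_i$ be the set of values of $\pm Y_j/|Y_j|$. For $i'>i$, slopes from $E_i$ and $E_{i'}$ differ by at least $4^{-i}/6$. So the neighbourhoods of the sets $E_i$ of radii $4^{-i-2}$ are pairwise disjoint. Take
\[
v_j(\omega)=\min\big(1,\ j^{-2}+4^{i+2}\dist(\omega,E_i)\big).
\]
For each $\omega$ we have $v_j(\omega)=1$ with at most two exceptions, and hence $\Theta_j(\omega)=1$ for large $j$. On every ray, then, $\theta$ is eventually comparable to $1/\log r$. But $Y$ is bounded and $I(Y)\leq2\sum j^{-2}$. By Theorem \ref{ing}, some $f\neq0$ with $|\widehat f|\leq e^{-w}$ vanishes on any prescribed disc.
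\end{example}

\begin{example}\label{sep}
(M$_b$) \emph{does not imply} (M).

Let $i=\lfloor\log_2j\rfloor$. Let $E_i$ consist of the four directions of the axes for even $i$, and of the four diagonal directions for odd $i$. Take $v_j(\omega)=\min(1,j^{-2}+\dist(\omega,E_i))$. Start from $Y_1=(1,0)$, and each time $i$ increases replace $Y$ by $Y\pm Y^\perp$ with a fair sign. Then $|Y_j|\leq\sqrt j$ and $I(Y)\leq\sum j^{-3/2}$, so (M) fails.

Suppose that some nonzero $L^1$-bounded $Y$ had $I(Y)<\infty$. Write $\|y\|=\max(|y_1|,|y_2|)$. Both $\E|Y_j|$ and $\E\|Y_j\|$ increase to finite positive limits. For large $i$ and $j=2^{i+1}-1$ we have $\big|\|y\|-c_i|y|\big|\leq\Theta_j(y)$, where $c_i=1$ for even $i$ and $c_i=1/\sqrt2$ for odd $i$. Since $\E\Theta_j(Y_j)\to0$, the ratio of the two limits would equal both $1$ and $1/\sqrt2$. So (M$_b$) holds. A nonzero function with this decay can have a zero of infinite order, but cannot vanish on an open set.
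\end{example}

\begin{proof}[Proof of Corollary \ref{sub}]
Suppose that the integral converges in a direction $\omega$. The constant martingale $\omega$ violates (M$_b$) and (M). With $w_1$ as above, the Poisson inequality on the line $\C\omega$ gives $|F(i\omega)|\leq C\|F\|_{2w_1}$ for $F\in\cE_\sigma$. This replaces Proposition \ref{eval}, whose hypothesis was the only reason for assuming \eqref{ecc} or \eqref{small}.

It remains to find such a direction when $I(Y)<\infty$ for some nonzero martingale. Let $V\neq\{0\}$ be the smallest subspace containing all $Y_j$ almost surely, and let $P_j$ be the largest seminorm on $V$ below $\Theta_j$. Jensen's inequality gives $\E\sum_{j\geq n}P_j(Y_n)\leq I(Y)$ for every $n$. The set on which $\sum_jP_j$ is finite is a subspace, so it is all of $V$.

For $|t|\leq R_j$ and $|\omega|=1$, subadditivity and evenness give
\[
w(t\omega)\leq w((R_j+|t|)\omega)+w(R_j\omega)\leq3w(R_j\omega).
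\]
Together with the monotonicity of $\theta$, this shows that for fixed $\delta>0$,
\begin{equation}\label{subest}
w(tR_jy)\leq C_\delta R_j2^{-j}\Theta_j(y)\qquad(|t|\leq2,\ |y|\geq\delta).
\end{equation}
Let $(e_k)$ be an orthonormal basis of $V$. Write $e_k$ as a sum of $d+1$ vectors $y_i\in V$ with $\sum_i\Theta_j(y_i)\leq P_j(e_k)+2^{-j}$. Discard those shorter than $\delta$, and call the remaining sum $e_k'$. If $\delta=\delta(d)$ is small, the $e_k'$ form a basis of $V$ in which every unit vector has coordinates of modulus at most $2$. Subadditivity and \eqref{subest} now give
\[
\Theta_j(\omega)\leq C\sum_k\big(P_j(e_k)+2^{-j}\big)
\]
for every unit vector $\omega\in V$. The right side is summable in $j$.
\end{proof}

\begin{r}\end{r}
\begin{rem}
\leavevmode
\begin{enumerate}
\item For radial $\theta$ the Lipschitz assumption loses nothing. Replacing $\theta(r)$ by $\int_1^2\theta(tr)\,dt$ gives a smaller Ingham weight, and preserves divergence of the integral. Theorem \ref{chern}, however, does not contain Chernoff's theorem for arbitrary Carleman sequences, whose associated $\theta$ need not decrease.
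\item We have not determined the criterion for weights so anisotropic that the hypotheses of the parts (b) fail. On $G/K$ the case of weights which also depend on the boundary variable $k$ remains open.
\end{enumerate}
\end{rem}

\end{document}
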